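\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbf U}
\newcommand{\T}{\mathbf T}

\begin{document}

\title[Quasiconformal harmonic mappings onto Dini smooth domains]
{A short proof that quasiconformal harmonic mappings onto Dini smooth domains are Lipschitz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C62, Secondary 31A05}
\keywords{Harmonic mappings, quasiconformal mappings, Dini condition}

\begin{abstract}
Kalaj proved that a normalized $K$-quasiconformal harmonic mapping of the unit disk onto a Dini smooth Jordan domain is Lipschitz, with a constant determined by $K$ and the domain. We give an elementary proof with an explicit constant. The derivative is controlled by one Stieltjes integral with respect to the arc length of the image curve, and on every circle $|z|=r$ the supremum of this integral is at most half of itself plus a constant. No H\"older estimate, boundary values of derivatives, barrier or approximation is needed.
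\end{abstract}
\maketitle

\section{Introduction and statement of the main result}

\subsection{Quasiconformal mappings}
Write $|Df|=|f_z|+|f_{\bar z}|$ and $J_f=|f_z|^2-|f_{\bar z}|^2$. A sense-preserving homeomorphism $f\in W^{1,2}_{loc}$ between plane domains is \emph{$K$-quasiconformal} if $|Df|^2\le KJ_f$ almost everywhere, or equivalently
\begin{equation}\label{qc}
|f_z|+|f_{\bar z}|\le K\bigl(|f_z|-|f_{\bar z}|\bigr).
\end{equation}
A quasiconformal mapping between Jordan domains extends to a homeomorphism of their closures \cite[Chapter~I, \S8]{LV}.

\subsection{Harmonic mappings}
Let $\U$ be the unit disk and $\T$ its boundary. A harmonic function $f$ in $\U$ with continuous boundary values $F$ is the Poisson integral
\[
f(z)=\mathcal P[F](z)=\frac1{2\pi}\int_0^{2\pi}P(z,t)F(e^{it})\,dt,
\]
where
\begin{equation}\label{poisson}
P(z,t)=\frac{1-|z|^2}{|e^{it}-z|^2}=1+2\operatorname{Re}\frac{z}{e^{it}-z}.
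\end{equation}
If such an $f$ is $K$-quasiconformal, then \eqref{qc} holds at every point of $\U$, by continuity.

\subsection{Dini smooth curves}
Let $\Omega$ be a Jordan domain of area $|\Omega|$, bounded by a rectifiable curve $\gamma$ of length $l$. Let $g:\mathbf R\to\gamma$ be a positively oriented, $l$-periodic parametrization by arc length. The curve is \emph{Dini smooth} if $g\in C^1$ and
\[
\int_0^1\frac{\omega(y)}{y}\,dy<\infty,\qquad
\omega(y):=\sup_{|s-s'|\le y}|g'(s)-g'(s')|.
\]
As for every regular $C^1$ Jordan curve, there is then a constant $B=B(\gamma)$ such that any two points $a,b\in\gamma$ are joined by a subarc of length at most $B|a-b|$. A homeomorphism of $\overline\U$ onto $\overline\Omega$ is \emph{normalized} if the images of the three cube roots of unity cut $\gamma$ into arcs of length $l/3$.

\subsection{Background}
The model result is the theorem of Kellogg and Warschawski: if $\Phi$ maps $\U$ conformally onto a Dini smooth Jordan domain, then $\Phi'$ extends continuously and without zeros to $\overline\U$, so that $\Phi$ is bi-Lipschitz \cite[Theorem~3.5]{Po}. For minimal surfaces see Warschawski \cite{Wa} and Lesley \cite{Le}.

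Quasiconformal harmonic mappings were introduced by Martio \cite{Ma}. Pavlovi\'c \cite{Pa} showed that those of $\U$ onto itself are bi-Lipschitz. Kalaj obtained the Lipschitz property for $C^{1,\alpha}$ domains \cite{K08,K09} and then for Dini smooth domains \cite{K15}. The proof in \cite{K15} first treats mappings that are smooth up to the boundary. It combines Privalov's theorem, a formula for the boundary Jacobian, a H\"older estimate of Mori type, and Jensen's inequality for a specially constructed convex function. The general case follows by a local approximation with auxiliary domains and conformal mappings.

Later work goes in two directions. Gjokaj and Kalaj \cite{GK1,GK2} treat $C^{1,\alpha}$ domains in $\mathbf R^n$. They start from H\"older continuity and raise the exponent repeatedly by estimating the normal component of $f$. Bo\v zin and Mateljevi\'c \cite{BM} proved the co-Lipschitz property for planar $C^{1,\alpha}$ domains. Kalaj and Zhong \cite{KZ}, extending estimates of Kalaj for the ball, recently obtained the bi-Lipschitz property for planar Dini smooth domains; see \cite[Section~7]{ZW} for the setting of these estimates and the role of regularized-distance barriers. The present paper concerns only the Lipschitz bound.

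\subsection{The results}
We give a new proof of the main theorem of \cite{K15}, in the following explicit form.

\begin{theorem}\label{main}
Suppose that $\gamma=\partial\Omega$ is Dini smooth and $K\ge1$. Fix $\varepsilon\in(0,l/3)$ so small that
\begin{equation}\label{eps}
\int_0^\varepsilon\frac{\omega(y)}{y}\,dy\le\frac1{8\pi K},
\end{equation}
and put
\[
C'=C'(\gamma,K)=12Kl\exp\bigl(\pi KB^2|\Omega|/\varepsilon^2\bigr).
\]
Then every normalized $K$-quasiconformal harmonic mapping $f=\mathcal P[F]$ of $\U$ onto $\Omega$ satisfies
\begin{equation}\label{lip}
|f(z_1)-f(z_2)|\le C'|z_1-z_2|\qquad(z_1,z_2\in\overline\U)
\end{equation}
and
\begin{equation}\label{bdry}
|\partial_\varphi F(e^{i\varphi})|\le C'\quad\text{for almost every }\varphi.
\end{equation}
\end{theorem}

In \cite[Theorem~1.1]{K15} the constant in \eqref{lip} is written as $KC'$, which is no smaller. The usual change of variable gives the version for two domains, \cite[Theorem~1.2(a)]{K15}.

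\begin{theorem}\label{two}
Every quasiconformal harmonic mapping $f$ of a Dini smooth Jordan domain $D$ onto a Dini smooth Jordan domain $\Omega$ is Lipschitz.
\end{theorem}

\begin{proof}
Three boundary values of a conformal mapping $\Phi$ of $\U$ onto $D$ can be prescribed, so we may arrange that the quasiconformal harmonic mapping $f\circ\Phi$ is normalized. It is Lipschitz by Theorem~\ref{main}, and $\Phi^{-1}$ is Lipschitz by the Kellogg--Warschawski theorem. Hence so is $f=(f\circ\Phi)\circ\Phi^{-1}$.
\end{proof}

This is our only use of the Kellogg--Warschawski theorem. The supplements for convex $\Omega$ in \cite[Theorem~1.2(b),(c)]{K15} are deduced there from the Lipschitz bound and earlier results on convex targets, and we do not repeat that deduction.

Some ingredients of our proof are borrowed. Writing $F$ in terms of arc length, and bounding a Lipschitz constant in terms of itself, are ideas of \cite{Pa,K09,K15}. Playing the flatness of $\gamma$ against the distortion inequality is common to these papers, to \cite{GK1,GK2}, and to the work on minimal surfaces. Formula \eqref{cauchy} below is standard (compare \cite[Section~2]{K11}), and Lemma~\ref{CL} is the Courant--Lebesgue lemma \cite{Co}.

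The simplification comes from two observations. First, arc length defines a \emph{positive} measure on $\T$, so its Poisson integral at radius $r$ controls the increments of $F$ at scale $1-r$. We can therefore work on one interior circle, where everything is finite, and no approximation is required. Second, when arc length is the variable of integration, the Dini integral appears by itself. This removes the H\"older estimate and Jensen's inequality.

\section{Preliminary results}

From now on $f=\mathcal P[F]$ is as in Theorem~\ref{main}. Since $F$ is a sense-preserving homeomorphism of $\T$ onto $\gamma$, we have
\[
F(e^{it})=g(\psi(t)),\qquad \psi(t+2\pi)=\psi(t)+l,
\]
with $\psi$ continuous and increasing. As Stieltjes measures, $dF=g'(\psi)\,d\psi$. Absolute continuity of $\psi$ is not assumed. For $0\le r<1$, $\theta\in\mathbf R$ and $z=re^{i\theta}$ put
\[
E(r,\theta)=\frac1{2\pi}\int_{\theta-\pi}^{\theta+\pi}
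\frac{|g'(\psi(t))-g'(\psi(\theta))|}{|e^{it}-z|}\,d\psi(t).
\]
This integral controls both $Df$ and the increments of $\psi$.

\begin{lemma}\label{key}
Let $z=re^{i\theta}\in\U$ and $\delta=1-r$. Then
\begin{align}
|Df(z)|&\le 2K\,E(r,\theta),\label{grad}\\
\psi(\theta+\delta)-\psi(\theta-\delta)&\le\delta\,\bigl(l+4\pi K\,E(r,\theta)\bigr).\label{incr}
\end{align}
\end{lemma}

\begin{proof}
All integrals are taken over $[\theta-\pi,\theta+\pi]$. By \eqref{poisson},
\[
\partial_zP(z,t)=\frac{e^{it}}{(e^{it}-z)^2}=i\,\partial_t\frac1{e^{it}-z}.
\]
Differentiating $f=\mathcal P[F]$ and $\bar f=\mathcal P[\bar F]$ and integrating by parts, we get
\begin{equation}\label{cauchy}
if_z(z)=\frac1{2\pi}\int\frac{g'(\psi(t))}{e^{it}-z}\,d\psi(t),\qquad
i\,\overline{f_{\bar z}(z)}=\frac1{2\pi}\int\frac{\overline{g'(\psi(t))}}{e^{it}-z}\,d\psi(t).
\end{equation}
Set
\[
S=\frac1{2\pi}\int\frac{d\psi(t)}{e^{it}-z}.
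\]
Replacing $g'(\psi(t))$ by the unimodular constant $g'(\psi(\theta))$ changes each expression in \eqref{cauchy} by at most $E=E(r,\theta)$. Hence both $|f_z(z)|$ and $|f_{\bar z}(z)|$ lie in $[\,|S|-E,\,|S|+E\,]$, and \eqref{qc} gives
\[
|Df(z)|\le K\bigl(|f_z(z)|-|f_{\bar z}(z)|\bigr)\le 2KE .
\]
This is \eqref{grad}. The inequality \eqref{qc} also says that $(K+1)|f_{\bar z}|\le(K-1)|f_z|$. Thus $(K+1)(|S|-E)\le(K-1)(|S|+E)$, that is, $|S|\le KE$.

If $|t-\theta|\le\delta$, then $|e^{it}-z|^2=\delta^2+4r\sin^2\frac{t-\theta}2\le(1+r)\delta^2$, and so $P(z,t)\ge1/\delta$. Since $P$ and $d\psi$ are positive, \eqref{poisson} yields
\[
\frac{\psi(\theta+\delta)-\psi(\theta-\delta)}{\delta}
\le\int P(z,t)\,d\psi(t)=l+4\pi\operatorname{Re}(zS)\le l+4\pi KE. \qedhere
\]
\end{proof}

For a single mapping, the uniform continuity of $\psi$ would now suffice. The next lemma serves only to make the constant independent of $f$.

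\begin{lemma}\label{CL}
Let $\sigma=\frac12\exp(-\pi KB^2|\Omega|/\varepsilon^2)$. Then $|\psi(t)-\psi(\theta)|\le\varepsilon$ whenever $|t-\theta|\le\sigma$.
\end{lemma}

\begin{proof}
The arc $C_\rho=\{z\in\U:|z-e^{i\theta}|=\rho\}$ has length at most $\pi\rho$. Let $\lambda(\rho)$ be the length of its image. By the Cauchy--Schwarz inequality,
\[
\int_\sigma^{1/2}\frac{\lambda(\rho)^2}{\rho}\,d\rho
\le\pi\iint_{\U}|Df|^2\le\pi K|\Omega|
=\frac{\varepsilon^2}{B^2}\int_\sigma^{1/2}\frac{d\rho}{\rho}.
\]
So $\lambda(\rho)\le\varepsilon/B$ for some $\rho\in(\sigma,1/2)$. The endpoints of $C_\rho$ divide $\T$ into two arcs, $I\ni e^{i\theta}$ and $I'$, and one of $F(I)$, $F(I')$ has length at most $B\lambda(\rho)\le\varepsilon$. As $\operatorname{diam}I<1$, the arc $I'$ contains at least two cube roots of unity, so $F(I')$ has length at least $l/3>\varepsilon$. Therefore $F(I)$ has length at most $\varepsilon$. Finally, $e^{it}\in I$ for $|t-\theta|\le\sigma$.
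\end{proof}

\section{The proof of Theorem~\ref{main}}

Fix $r\in[0,1)$ and put
\[
\delta=1-r,\qquad M=\sup_\theta E(r,\theta),\qquad L=l+4\pi KM.
\]
These numbers are finite, because $E(r,\theta)\le l/(\pi\delta)$.

Let $z=re^{i\theta}$ and $|t-\theta|\le\pi$. Then $\delta\le|e^{it}-z|$, and hence
\begin{equation}\label{angle}
|t-\theta|\le\frac\pi2|e^{it}-e^{i\theta}|\le\frac\pi2\bigl(|e^{it}-z|+\delta\bigr)\le\pi|e^{it}-z|.
\end{equation}
By \eqref{incr}, $\psi$ increases by at most $L\delta$ on every interval of length $2\delta$. The interval between $\theta$ and $t$ is covered by at most $1+|t-\theta|/(2\delta)$ such intervals, so
\begin{equation}\label{compare}
|\psi(t)-\psi(\theta)|\le L\Bigl(\delta+\frac{|t-\theta|}2\Bigr)\le\pi L\,|e^{it}-z|.
\end{equation}

Now split the integral $E(r,\theta)$ at $|t-\theta|=\sigma$. On the part $|t-\theta|\le\sigma$, substitute $y=\psi(t)-\psi(\theta)$. There $|y|\le\varepsilon$ by Lemma~\ref{CL}, the numerator is at most $\omega(|y|)$, and the denominator is at least $|y|/(\pi L)$ by \eqref{compare}. On the remaining part the numerator is at most $2$, and the denominator is at least $\sigma/\pi$ by \eqref{angle}. Using \eqref{eps}, we obtain
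\[
E(r,\theta)\le\frac L2\int_{-\varepsilon}^{\varepsilon}\frac{\omega(|y|)}{|y|}\,dy+\frac l\sigma
\le\frac{L}{8\pi K}+\frac l\sigma
=\frac M2+\frac{l}{8\pi K}+\frac l\sigma .
\]
Taking the supremum over $\theta$ gives
\[
M\le\frac{l}{4\pi K}+\frac{2l}\sigma\le\frac{3l}{\sigma}.
\]
This bound does not depend on $r$. By \eqref{grad},
\[
|Df|\le\frac{6Kl}{\sigma}=C'\quad\text{in }\U .
\]
Integration along segments, together with the continuity of $f$ on $\overline\U$, gives \eqref{lip}. In particular $\varphi\mapsto F(e^{i\varphi})$ is Lipschitz with constant $C'$, which implies \eqref{bdry}. \qed

\end{document}
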